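\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,enumerate}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}{Corollary}
\renewcommand{\thecorollaryA}{\Alph{corollaryA}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{In}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Bot}{Bot}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathsf{k}}

\title[Puiseux solutions in arbitrary order and dimension]{Complexity of Puiseux solutions in arbitrary order and the local Poincar\'e problem in arbitrary dimension}
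\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the complexity of the Puiseux solutions of differential and $q$-difference equations of any order $n$ and any degree. The number of characteristic exponents of a solution is at most logarithmic in the height of the Newton polygon. If the equation has degree $d$, the product of all but $n$ of the characteristic factors is $O(d^{n+1})$. The same method solves the local Poincar\'e problem for invariant branches of vector fields in any dimension. Each bound has the optimal order of growth.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e asked for a bound on the degree of an invariant algebraic curve of a polynomial differential equation. The local version of his question compares the multiplicity of an invariant branch with that of a singular foliation. For non-dicritical plane foliations this comparison is due to Camacho, Lins Neto and Sad \cite{CLS}, and the global bound is due to Carnicer \cite{Car}. In general the multiplicity itself cannot be bounded, since $xy'=\mu y$ has the solution $x^\mu$ whatever the denominator of $\mu$.

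To see what can be bounded, one factors the denominator. The ramification index of a Puiseux series is a product $r_1\cdots r_g$ of \emph{characteristic factors} $r_j\geq 2$, one for each exponent at which the common denominator grows. Their number $g$ is the \emph{genus}. After a first bound for $g$ in \cite{For}, Cano, Fortuny Ayuso and Rib\'on \cite{CFR1} proved that a plane foliation with such an invariant branch has multiplicity at least $r_1\cdots r_{g-1}$; see \cite{FR} for reducible curves. In \cite{CFR2} they bounded the same product by the height of the Newton polygon, for differential equations of order and degree one and for most $q$-difference equations of that type.

In higher order, it is known that the exponents of a generalized power series solution generate a finitely generated group \cite{GS}, whose rational rank exceeds that of the equation by at most the order \cite{vdH,CF}. These results give no bound for the denominators. We know of no earlier bound for the genus of solutions of general equations beyond order and degree one, or of invariant branches beyond dimension two. This paper provides such bounds.

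Let $\sigma_i$ denote either the operator $x^i\,d^i/dx^i$ or the operator $y(x)\mapsto y(q^ix)$, where $q\in\C^*$ is not a root of unity. An \emph{equation of order $n$} is
\[
 P(x,y,\sigma_1y,\dots,\sigma_ny)=0,
\]
where $P\in\C[[x,y_0,\dots,y_n]]$ is not divisible by $x$. Its \emph{height} $H(P)$ is the order of $P(0,y_0,\dots,y_n)$ at the origin. It is the ordinate of the leftmost vertex of the Newton polygon, as in \cite{CFR2}. The first result needs no further hypothesis on $P$.

\begin{theoremA}\label{thm:A}
Let $s(x)$ be a Puiseux solution of genus $g$, with $s(0)=0$, of an equation $P=0$ of order $n$. Then
\[
 g<(n^2+n+1)\bigl(1+4^{n+1}\ln H(P)\bigr).
\]
\end{theoremA}

We turn to the size of the factors. Let $\Lambda_n(s)$ be the product of the characteristic factors of $s$ that remain after deleting the $n$ largest ones, with $\Lambda_n(s)=1$ if $g\leq n$. The height does not control this number, even for $n=1$ and degree two in $y_1$ (Example \ref{ex:height}). The degree does. Throughout the paper, $c_n=2^{n(n+3)/2}$.

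\begin{theoremA}\label{thm:B}
Assume that $P$ is a polynomial in $y_0,\dots,y_n$ of total degree at most $d$, and of degree at most $d_i$ in $y_i$, where $d_i\geq1$. Then every Puiseux solution $s(x)$ satisfies
\[
 \Lambda_n(s)\leq c_n\min\bigl\{d^{\,n+1},\ (n+1)^{n+1}d_0d_1\cdots d_n\bigr\}.
\]
\end{theoremA}

Conversely, linear algebra produces an equation for $s$ as soon as the number of available monomials exceeds the ramification index. Thus, apart from $n$ factors and a constant, no Puiseux series satisfies a simpler equation than the one given by counting coefficients.

\begin{corollaryA}\label{cor:A}
The largest genus of a Puiseux solution of an equation of order $n$ and degree at most $d$ is $(n+1)\log_2d+O_n(1)$. It never exceeds $(n+1)\log_2d+n(n+5)/2$.
\end{corollaryA}

Now let $X$ be a formal or holomorphic vector field with a singular point at $0\in\C^{n+1}$. Let $I$ be the ideal generated by its coefficients and $\m$ the maximal ideal. The \emph{height} $H(X)$ is the least $H$ such that $\m^H\subset I+(x)$ for a general linear form $x$. In the plane it is the multiplicity of $X$. It is at most the Milnor number, and it is finite whenever the singular set has dimension at most one, in particular for every foliation by curves in $(\C^3,0)$. The characteristic factors of a branch $\Gamma$ are those of a general plane projection; their product is the multiplicity of $\Gamma$.

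\begin{theoremA}\label{thm:C}
Let $\Gamma$ be a formal branch invariant by $X$ and not contained in its singular set. Then
\[
 \Lambda_n(\Gamma)\leq c_n\bigl(36n^2H(X)\bigr)^n .
\]
If $X$ is polynomial, $H(X)$ may be replaced by its degree.
\end{theoremA}

Since $\Lambda_n\geq 2^{g-n}$, we obtain:

\begin{corollaryA}\label{cor:B}
The genus of $\Gamma$ is at most $n\log_2\bigl(36n^2H(X)\bigr)+n(n+5)/2$. In particular, the genus of the separatrices of an isolated singularity is at most logarithmic in its Milnor number.
\end{corollaryA}

The logarithm in Theorem \ref{thm:A}, the exponents in Theorems \ref{thm:B} and \ref{thm:C}, and the number $n$ of deleted factors are all optimal. For $n\geq2$ one cannot replace $H(X)$ by the multiplicity of $X$. We do not determine the best constants. In order and degree one, \cite{CFR1,CFR2} have better ones and show that the exceptional factor is the last.

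Both proofs treat the jet of $s$ as a point of a variety over $\C((x))$ and study its Galois conjugates. Theorem \ref{thm:A} comes from differentiating $P$ many times and taking resultants, a device familiar from diophantine approximation \cite{Fal}. Theorems \ref{thm:B} and \ref{thm:C} rest on a B\'ezout inequality for non-archimedean varieties (Proposition \ref{pro:count}), which we prove by descending along polar varieties. It is close in spirit to Yomdin's estimates for near-critical values \cite{Yom} and to the stratifications of Mostowski and Halupczok \cite{Mos,Hal}, although it uses none of their results.

\section{Notation and preliminary results}

Set $K=\C((x))$. Let $\Omega$ be the field of series $\sum a_\mu x^\mu$ with complex coefficients and well-ordered, hence countable, support in $\mathbb R$. It is algebraically closed and complete for $|a|=2^{-\ord a}$. Its valuation ring is $\Omega^\circ$. Vectors carry the maximum norm, and $\|f\|$ is the largest absolute value of a coefficient of a polynomial $f$.

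For a subfield $\kk\subset\C$, let $\Omega_\kk$ be the field of series with coefficients in $\kk$. Any finite subset of $\Omega$ lies in some $\Omega_\kk$ with $\kk$ countable. If $f$ is a polynomial over $\Omega_\kk$ and $\xi$ is a tuple of complex numbers algebraically independent over $\kk$, then
\begin{equation}\label{eq:gauss}
 |f(\xi)|=\|f\|.
\end{equation}

\subsection{Characteristic exponents}
We need these notions for vectors.

\begin{definition}
Let $p=\sum p_\mu x^\mu$, with $p_\mu\in\C^m$, be a vector of Puiseux series. Recursively, the \emph{characteristic exponent} $\mu_j$ is the least exponent of $p$ outside $(r_1\cdots r_{j-1})^{-1}\mathbb Z$. The \emph{characteristic factor} $r_j$ is the denominator of $r_1\cdots r_{j-1}\mu_j$, and the \emph{characteristic direction} is $v_j=p_{\mu_j}$. We say that $p$ is \emph{in general position} if any $m$ or fewer of the $v_j$ are linearly independent.
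\end{definition}

Let $N=r_1\cdots r_g$, and let $G_j$ be the group of roots of unity of order dividing $r_{j+1}\cdots r_g$. For $\zeta\in G_0$, the substitution $x^{1/N}\mapsto\zeta x^{1/N}$ gives a conjugate $p^\zeta$. If $\zeta\in G_{j-1}\setminus G_j$, then $\zeta^{N\mu_j}\neq1$ and
\begin{equation}\label{eq:conj}
 p^\zeta-p=(\zeta^{N\mu_j}-1)\,v_j\,x^{\mu_j}+\text{terms of higher order}.
\end{equation}
Conversely, any vector over $\C((x^{1/N}))$ that satisfies these relations has the characteristic data $\mu_j,r_j,v_j$.

In the $q$-difference case we fix $\log q$, so that $\mu\mapsto q^\mu$ is defined and injective on $\mathbb Q$. The next observation, which also underlies \cite{CF}, is the only property of the operators needed for Theorems \ref{thm:A} and \ref{thm:B}.

\begin{lemma}\label{lem:jet}
The jet $(s,\sigma_1s,\dots,\sigma_ns)$ of a Puiseux series $s$ has the same characteristic exponents and factors as $s$, and it is in general position.
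\end{lemma}

\begin{proof}
The jet of $x^\mu$ is $x^\mu$ times $(1,\mu,\mu(\mu-1),\dots)$ or $(1,q^\mu,q^{2\mu},\dots)$. By the Vandermonde determinant, any $n+1$ of these vectors are independent.
\end{proof}

\subsection{The Newton polygon}
Fix $\alpha_0\in\mathbb Q$ and a Puiseux vector $p$ with $\ord p\geq\alpha_0$. Let $f\neq0$ be a power series in $y_1,\dots,y_m$ over $K$ that converges on the closed polydisc $\ord y\geq\alpha_0$. If $\alpha_0>0$, every element of $\C[[x,y]]$ converges there.

\begin{definition}
For $\mu\geq\alpha_0$, the \emph{initial form} $\ini_\mu f\in\C[z]\setminus\{0\}$ is defined by
\[
 f(p+x^\mu z)=x^\omega\bigl(\ini_\mu f(z)+\text{terms of positive order in }x\bigr).
\]
Its degree is $\Top_\mu f$, and its order at $z=0$ is $\Bot_\mu f$.
\end{definition}

Initial forms are multiplicative. Let $\omega_i$ be the order in $x$ of the part of degree $i$ of $f(p+z)$. The points $(\omega_i,i)$ span the Newton polygon of $f(p+z)$, and $\ini_\mu f$ collects the leading terms of the parts for which $\omega_i+i\mu$ is minimal. Hence
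\begin{equation}\label{eq:mono}
 \Top_\mu f\geq\Bot_\mu f\geq\Top_{\mu'}f\qquad(\mu<\mu').
\end{equation}
If $\mu'$ is slightly larger (smaller) than $\mu$, then $\ini_{\mu'}f$ is the lowest (highest) homogeneous part of $\ini_\mu f$. The initial form changes only at finitely many values of $\mu$, all rational.

\begin{lemma}\label{lem:second}
The polynomial $\ini_{\mu_j}f$ has multiplicity $\Bot_{\mu_j}f$ at some nonzero multiple of $v_j$.
\end{lemma}

\begin{proof}
Take $\zeta\in G_{j-1}\setminus G_j$. As $f$ is defined over $K$, the series $f(p+z)$ and $f(p^\zeta+z)$ have the same Newton polygon. By \eqref{eq:conj}, the initial form at $p^\zeta$ is $\ini_{\mu_j}f(z+cv_j)$ with $c\neq0$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:count}
The monomials in $s,\sigma_1s,\dots,\sigma_ns$ lie in $\C((x^{1/N}))$, which has dimension $N$ over $K$. So $s$ solves an equation of degree at most $d$ if $\binom{d+n+1}{n+1}>N$, and one of partial degrees at most $d_i$ if $\prod(d_i+1)>N$. Taking all $r_j=2$ shows that Theorem \ref{thm:B} is optimal up to a factor depending on $n$. It also gives solutions with
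\[
 g>(n+1)\log_2d-\log_2(n+1)!-1 .
\]
Since $H(P)\leq d$, the logarithmic growth in Theorem \ref{thm:A} is optimal too.
\end{example}

\begin{example}
For any rational exponents, $x^{\mu_1}+\dots+x^{\mu_n}$ solves a linear equation of order $n$, and $(x,x^{\mu_1},\dots,x^{\mu_n})$ is invariant by a linear vector field. Hence $n$ factors must be deleted.
\end{example}

\begin{example}\label{ex:height}
Let $r\geq2$, $\beta=2+1/r^2$ and $\nu=\beta+1-1/r$. With $\sigma_1=x\,d/dx$, the equation
\[
 (\sigma_1y-y/r)^2+x\,(\sigma_1-\nu)(y^r-x)=0
\]
has order one and height two. For $y=x^{1/r}+z$, it says that $rx^{2-1/r}(\sigma_1-\beta)z$ equals a polynomial in $x^{1/r},z,\sigma_1z$ of order at least two in $(z,\sigma_1z)$. Recursion gives a solution $z=x^\beta+\cdots$ in $\C[[x^{1/r^2}]]$. Thus $r_1=r_2=r$, and $\Lambda_1=r$ is arbitrarily large.
\end{example}

\subsection{An excursus on analytic curves}
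A branch of a complex algebraic function has a singular point on its circle of convergence. We need a version over $\Omega$ that counts such points and controls their position.

\begin{lemma}\label{lem:curve}
Let $C$ be a smooth affinoid curve over $\Omega$, let $t$ be a finite map from $C$ to the closed unit disc, and let $w$ be an analytic function on $C$ with $|w|\leq1$. Suppose that $t$ has $l$ distinct analytic sections over the open unit disc, that $\sup|w|<1$ on each of them, and that none extends to the closed disc. Then $dt$ has at least $l/2$ zeros, counted with multiplicity, in $\{|t|=1,\ |w|<1\}$.
\end{lemma}

\begin{proof}
Let $A^\circ$ and $T^\circ$ be the rings of functions bounded by $1$ on $C$ and on the disc. Let $\widetilde C$ be the spectrum of $A^\circ\otimes_{\Omega^\circ}\C$. We use the following classical facts: $A^\circ$ is a finite $T^\circ$-module and $\widetilde C$ is reduced of pure dimension one \cite[Ch.~6 and 7]{BGR}, and the fibres of the reduction map $C\to\widetilde C$ are connected \cite{Bos}. In particular, the ring of $\widetilde C$ is free over $\C[t]$, and a basis lifts to a basis of $A^\circ$ over $T^\circ$.

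Let $t_0\in\C$. Over the henselian ring $\Omega^\circ[[t-t_0]]$, the algebra $A^\circ$ splits into free algebras $A_z$, one for each $z\in\widetilde C$ above $t_0$. The zeros of $dt$ that reduce to $z$ are counted by the zeros of the discriminant of $A_z$ in $|t-t_0|<1$, hence by the order of its reduction. This reduction is the discriminant of the complete local ring of $\widetilde C$ at $z$. So their number is
\[
 2\delta_z+\sum_\beta(e_\beta-1),
\]
where $\delta_z$ is the delta invariant, $\beta$ runs over the branches at $z$, and $e_\beta$ is the ramification index of $t$ on $\beta$. Give $\beta$ the weight $e_\beta-1$ if it is the only branch at $z$, and $e_\beta$ otherwise. Since $\delta_z+1$ is at least the number of branches, the displayed number is at least the sum of the weights at $z$.

As $C$ is smooth, the image of one of our sections is a connected component of $\{|t|<1\}$. It is therefore the fibre over a point $z$ with $A_z$ of rank one. We obtain $l$ distinct smooth points of $\widetilde C$ above $0$. Let $Y$ be an irreducible component containing $l_Y\geq1$ of them. The reduction of $w$ vanishes on $Y$. It suffices to show that the branches of $Y$ above $\C^*$ have total weight at least $l_Y/2$.

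Suppose that $t$ has degree one on $Y$, so that $l_Y=1$. Then $Y$ meets another component, necessarily above $\C^*$. Otherwise its idempotent would lift to $A^\circ$ and the section would extend to the closed disc. This gives weight at least $1$.

Suppose that the degree is at least two. The smooth projective model of $Y$, of genus $g_Y$, has $n_0\geq\max(l_Y,2)$ points above $0$ and $n_\infty\geq1$ points above $\infty$. By the Riemann--Hurwitz formula, its ramification above $\C^*$ is $2g_Y-2+n_0+n_\infty\geq n_0-1\geq l_Y/2$.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem \ref{thm:A}}
We show that $\Top_\mu$ must lose a fixed proportion of its value over a bounded number of characteristic exponents.

\begin{lemma}\label{lem:derivatives}
Let $F\in\C[z_1,\dots,z_m]$ be nonzero, of degree at most $h$ and of order at least $b>3h/4$ at the origin. Put $\kappa=\lfloor h/2\rfloor$. If the partial derivatives of order $\kappa$ of $F$ have a nonconstant common factor, then $F$ is divisible by the $(\kappa+1)$-th power of a linear form.
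\end{lemma}

\begin{proof}
Let $L$ be an irreducible common factor. The derivatives of order $\kappa-1$ are constant on $\{L=0\}$, and they vanish there after we subtract from $F$ a form of degree $\kappa-1$. Continuing downwards, we find $S$ of degree less than $\kappa$ such that $L^{\kappa+1}$ divides $F-S\neq0$. As $2(\kappa+1)>h$, the degree of $L$ is one. If $L(0)=0$, then $L^{\kappa+1}$ divides every homogeneous part of $F-S$, hence it divides $F$.

Otherwise we may assume $L=z_1-1$. Let $F_\gamma(z_1)$ and $S_\gamma(z_1)$ be the coefficients of $z_2^{\gamma_2}\cdots z_m^{\gamma_m}$ in $F$ and $S$, and suppose $F_\gamma\neq0$. The nonzero polynomial $F_\gamma-S_\gamma$ has at most $h-b+1+\max(\kappa-|\gamma|,0)$ monomials. It has at least $\kappa+2$, because $1$ is a root of multiplicity at least $\kappa+1$. Thus $\min(|\gamma|,\kappa)\leq h-b-1<\kappa$. So $z_1$ divides $F_\gamma$ at least $b-|\gamma|\geq2b-h+1>\kappa$ times.
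\end{proof}

\begin{proposition}\label{pro:descent}
Let $f$ and $p$ be as in Subsection 2.2, with $p$ in general position. Let $\alpha_0\leq\alpha\leq\beta$ be rational numbers such that
\[
 \Bot_\beta f\geq(1-4^{-m})\Top_\alpha f>0 .
\]
Then $[\alpha,\beta]$ contains at most $m(m-1)$ characteristic exponents of $p$.
\end{proposition}

\begin{proof}
Put $h=\Top_\alpha f$, $b=\Bot_\beta f$ and $\kappa=\lfloor h/2\rfloor$. Call $\mu\in[\alpha,\beta]$ \emph{flat} if $\ini_\mu f$ is divisible by $L_\mu^{\kappa+1}$ for some linear form $L_\mu$. This form is unique up to a scalar, and $L_\mu^{\kappa+1}$ divides every homogeneous part of $\ini_\mu f$. So the flat values form an open subset of $[\alpha,\beta]$, on which the hyperplane $L_\mu=0$ is locally constant.

If $\mu_j$ is flat, the cofactor of $L_{\mu_j}^{\kappa+1}$ has degree less than $b$, and Lemma \ref{lem:second} gives $L_{\mu_j}(v_j)=0$. By general position, an interval of flat values contains at most $m-1$ characteristic exponents. For $m=1$ every value is flat, since $b>\kappa$, and we are done.

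We proceed by induction on $m$. We may assume that some value is not flat. Let $\alpha'\leq\beta'$ be the least and the greatest such values; they are rational. At most $2(m-1)$ characteristic exponents lie in $[\alpha,\alpha')\cup(\beta',\beta]$. It remains to show that at most $(m-1)(m-2)$ lie in $[\alpha',\beta']$. We translate $y$ by the terms of $p$ of order less than $\alpha'$, and take as new variable the root of $x$ that generates their field. This lets us assume $\ord p\geq\alpha'$.

Let $f_1,f_2$ be general $\C$-linear combinations of the partial derivatives of order $\kappa$ of $f$. For $\mu\in\{\alpha',\beta'\}$, the forms $\ini_\mu f_1$ and $\ini_\mu f_2$ are the same combinations of the derivatives of $\ini_\mu f$. They have degree at most $h-\kappa$ and order at least $b-\kappa$, and they are coprime by Lemma \ref{lem:derivatives}. After a general linear change of coordinates over $\C$, each of these four polynomials has degree in $z_m$ equal to its total degree. Moreover, $p'=(p_1,\dots,p_{m-1})$ is then in general position and has the same characteristic exponents as $p$.

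Let $W_i$ be the Weierstrass polynomial of $f_i$ with respect to $y_m$ on the polydisc $\ord y\geq\alpha'$. By uniqueness it is defined over $K$, and so is $R=\res_{y_m}(W_1,W_2)$. Up to a constant, the initial form $\ini_{\alpha'}R$ at $p'$ is the resultant of $\ini_{\alpha'}f_1$ and $\ini_{\alpha'}f_2$. Hence $R\neq0$ and
\[
 \Top_{\alpha'}R\leq(h-\kappa)^2 .
\]
On the polydisc $\ord(y-p)\geq\beta'$, the Weierstrass polynomial $W_i'$ of $f_i$ divides $W_i$ as a polynomial in $y_m$, so $\res(W_1',W_2')$ divides $R$. Thus $\ini_{\beta'}R$ is a multiple of the resultant of $\ini_{\beta'}f_1$ and $\ini_{\beta'}f_2$. The order of a resultant of monic polynomials is at least the product of their orders, whence
\[
 \Bot_{\beta'}R\geq(b-\kappa)^2\geq(1-2\cdot4^{-m})^2(h-\kappa)^2\geq(1-4^{-(m-1)})\Top_{\alpha'}R .
\]
As $b>\kappa$, these numbers are positive, and the induction hypothesis applies to $R$ and $p'$.
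\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $f=P$ and $m=n+1$, and let $p$ be the jet of $s$. Since $P(x,p+z)$ reduces to $P(0,z)$, we have $\Top_\mu P\leq H(P)$ for $\mu>0$. Since $P(x,p)=0$, we have $\Bot_\mu P\geq1$. Form $e=\lfloor g/(n^2+n+1)\rfloor$ disjoint blocks of $n^2+n+1$ consecutive characteristic exponents. Lemma \ref{lem:jet}, Proposition \ref{pro:descent} and \eqref{eq:mono} give $1\leq(1-4^{-n-1})^eH(P)$. So $e\leq4^{n+1}\ln H(P)$.
\end{proof}

\subsection{A B\'ezout inequality}
We now count points of a variety at which the tangent spaces are nearly horizontal, while the chords joining the points are steep.

Fix real numbers $D_1,\dots,D_m\geq1$ and give $y_j$ the weight $1/D_j$. Then $m$ polynomials of weighted degrees at most $e_1,\dots,e_m$ have at most $\prod e_i\prod D_j$ isolated common zeros in $\Omega^m$. This follows from Bernstein's theorem \cite{Ber}, after a translation that moves these zeros off the coordinate hyperplanes.

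\begin{proposition}\label{pro:count}
Let $0\leq k<m$. Let $F=(F_1,\dots,F_{m-k})$ be polynomials in $\Omega[y_1,\dots,y_m]$ of weighted degrees at most $e_i$, where $e_i\geq1$. Put
\[
 \Sigma=\{F=0\},\qquad E=\sum e_i,\qquad\Pi=\prod e_i\prod D_j .
\]
Let $u\colon\Omega^m\to\Omega^k$ and $w\colon\Omega^m\to\Omega$ be linear, and let $Z\subset\Sigma$ be a finite set such that:
\begin{enumerate}[\rm(i)]
\item at each $a\in Z$, the Jacobian $J=\det d(F,u)$ is nonzero, and $|w(\tau)|<|u(\tau)|$ for every nonzero $\tau\in\ker dF(a)$;
\item $|u(a)-u(b)|\leq|w(a)-w(b)|$ for all $a,b\in Z$.
\end{enumerate}
Then $\#Z\leq c_kE^k\,\Pi$.
\end{proposition}

\begin{proof}
Every fibre of $(F,u)$ has at most $\Pi$ isolated points, which settles the case $k=0$. Let $k\geq1$ and $Z\neq\emptyset$. We shall continue $\Sigma$ as a graph over $u$ from each point of $Z$, until the graph either ramifies or becomes too steep. The obstructions lie on two hypersurfaces of $\Sigma$, where they satisfy (i) and (ii) again.

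\smallskip\noindent\textbf{Step 1: general position.}
Perturb $u$ and the constant terms of $F$ slightly. By the implicit function theorem, we can move each point of $Z$ onto the new variety while keeping its value of $u$. Condition (i) is open. Condition (ii) persists, because $u(a)\neq u(b)$ implies $w(a)\neq w(b)$, and then $|w(a)-w(b)|$ does not change.

We may therefore assume that $dF$ has maximal rank on all of $\Sigma$. We may also assume that $u$ lies in a dense Zariski open set $\mathcal U$ of linear maps such that $u|_\Sigma$ is finite and the divisor of $J$ on $\Sigma$ is reduced. Such a set exists by Noether normalization and by Kleiman's transversality theorem \cite{Kle}. Indeed, this divisor is the preimage of a Schubert divisor under the Gauss map of $\Sigma$, and in characteristic zero a general translate of a smooth subvariety of the Grassmannian is transverse to that map.

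Choose a nonzero polynomial $\Phi(u,w)$ that vanishes on $\Sigma$. Replacing $u$ by $u+\lambda w$, with $\lambda\in\C^k$ general, preserves (i), (ii) and $u\in\mathcal U$. After this change, for all $a\in Z$ and all $i$, the coefficient of $w^i$ has maximal absolute value in the part of degree $i$ of the expansion of $\Phi$ at $(u(a),w(a))$. Consequently:
\begin{equation}\label{eq:monic}
 \parbox{0.84\textwidth}{on every closed ball centred at $(u(a),w(a))$, the reduction of $\Phi$ has degree in $w$ equal to its total degree.}
\end{equation}

\smallskip\noindent\textbf{Step 2: sheets.}
For $a\in Z$, let $y^a$ be the local analytic inverse of $u|_\Sigma$ at $a$, and put $w^a=w\circ y^a$. Write $y^a_i$ and $w^a_i$ for their homogeneous parts of degree $i$. By (i) we can fix $0<\varepsilon<1$ with $\|w^a_1\|<\varepsilon$ for all $a$. Let $\rho_a>0$ be the supremum of the radii $\rho$ such that $y^a$ converges on the closed polydisc of centre $u(a)$ and radius $\rho$, and
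\begin{equation}\label{eq:slope}
 \max_{i\geq1}\|w^a_i\|\rho^{i-1}<\varepsilon .
\end{equation}
The left side is the Lipschitz constant of $w^a$ on the polydisc, so it does not depend on the centre chosen. The \emph{sheet} of $a$ is the image under $y^a$ of the open polydisc of radius $\rho_a$.

As $\Sigma$ is smooth, $J$ does not vanish along any analytic section of $u$. Hence two sections over a polydisc that agree at one point agree everywhere. If the sheets of $a$ and $b$ meet and $\rho_b\leq\rho_a$, then $b$ lies on the sheet of $a$, so $|w(a)-w(b)|\leq\varepsilon|u(a)-u(b)|$. By (ii), $u(a)=u(b)$, and so $a=b$. Thus the sheets are disjoint. In particular, at most $\Pi$ points have $\rho_a=\infty$.

To every other point $a$, attach the open ball of $\Omega^{k+1}$ with centre $(u(a),w(a))$ and radius $\rho_a$. For each ball $B$ so obtained, let $\rho_B$ be its radius and $Z_B$ the set of points attached to it. Choose $(o_B,w_B)\in B$ such that $o_B$ is a regular value of $u|_\Sigma$. From now on, $y^a$ and $w^a$ are expanded at $o_B$ for $a\in Z_B$.

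\smallskip\noindent\textbf{Step 3: obstructions on a general line.}
Take a countable field $\kk\subset\C$ such that $F$, $u$, $w$ and all the $o_B$, $w_B$, $y^a(o_B)$ are defined over $\Omega_\kk$. Then the series $y^a$ are defined over it too. Choose $\theta_1,\dots,\theta_k\in\C$ algebraically independent over $\kk$, and put
\[
 \psi=\sum\theta_i\,\frac{\partial w}{\partial u_i}\qquad\text{on }\Sigma\setminus\{J=0\}.
\]
Choose a regular value $c$ of $\psi$ with $|c|=\varepsilon$. Both $J$ and, by Cramer's rule, $J'=J(\psi-c)$ are polynomials of weighted degree at most $E$.

Enlarge $\kk$, keeping it countable, so that the $\theta_i$ and $c$ lie in $\Omega_\kk$. Choose $\xi=(\xi_1,\dots,\xi_{k-1},1)$ with $\xi_1,\dots,\xi_{k-1}\in\C$ algebraically independent over $\kk$. Put $u'=(u_i-\xi_iu_k)_{i<k}$, and let
\[
 C_B=\{y\in\Sigma:\ u(y)=o_B+t\xi\text{ for some }t\in\Omega\}.
\]
This is a fibre of $u'|_\Sigma$, and it is smooth as a scheme. For $t\neq0$ this is generic smoothness of the projection from $o_B$. For $t=0$ it holds because $o_B$ is a regular value. The map $t\colon C_B\to\Omega$ is finite, and $dt$ has the same divisor as $J|_{C_B}$.

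Consider the region of $C_B$ where $|t|=\rho_B$ and $|w-w_B|<\rho_B$. In it, let $Z'_B$ be the set where $J=0$, and $Z''_B$ the set where $J\neq0$ and $\psi=c$. We claim that
\begin{equation}\label{eq:local}
 \#Z_B\leq2\,\#Z'_B+\#Z''_B,
\end{equation}
where for the moment $Z'_B$ is counted with the multiplicities of $J|_{C_B}$.

Write $\rho=\rho_B$. The points $a\in Z_B$ give distinct sections $t\mapsto y^a(o_B+t\xi)$ over $|t|<\rho$, and $\sup|w-w_B|<\rho$ on each of them. By \eqref{eq:gauss}, the coefficient of $t^i$ in such a section has norm $\|y^a_i\|$, and the coefficient of $t^{i-1}$ in $\psi$ along it has absolute value $\|w^a_i\|$.

Suppose first that the section converges for $|t|\leq\rho$. Then it converges on a larger disc. Indeed, $|J|$ is a nonzero constant along it, so a long enough truncation is a starting point for Newton's method for the system $F=0$, $u=o_B+t\xi$. The inequality required by the method is strict, so it still holds on a slightly larger disc. Hence $y^a$ converges on a larger polydisc, and the maximality of $\rho_a$ forces equality in \eqref{eq:slope} at $\rho$. The constant term of $\psi-c$ has absolute value $\varepsilon$. It dominates the other terms for $|t|<\rho$ and is matched by one of them at $|t|=\rho$. So the section contains a point of $Z''_B$, and different sections give different points.

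For the remaining sections, consider the affinoid $C_B\cap\{|t|\leq\rho,\ |w-w_B|\leq\rho\}$. It is finite over the bidisc in $(t,w)$, and $\Phi(o_B+t\xi,w)$ vanishes on it. By \eqref{eq:monic} and Weierstrass division, it is finite over the disc $|t|\leq\rho$. After rescaling, Lemma \ref{lem:curve} bounds the number of these sections by $2\,\#Z'_B$. This proves \eqref{eq:local}.

\smallskip\noindent\textbf{Step 4: tangent spaces at the obstructions.}
Let $b\in Z'_B$ or $b\in Z''_B$, and let $F^*$ be $(F,J)$ or $(F,J')$ accordingly. Then $dF^*(b)$ has maximal rank. In the second case this holds because $c$ is a regular value. In the first case, the locus of $\{F^*=0\}$ where the rank drops is defined over $\Omega_\kk$ and has dimension at most $k-2$. It cannot contain $b$, since $\Omega_\kk(b)$ contains $\xi_1,\dots,\xi_{k-1}$.

For $i<k$, let $\partial_i$ be a derivation of $\C$ that vanishes on $\kk$ and satisfies $\partial_i\xi_j=\delta_{ij}$. Acting on coefficients, it defines a derivation of $\Omega$ that vanishes on $\Omega_\kk$ and satisfies $|\partial_if|\leq|f|$. The vector $\tau_i=\partial_ib$ lies in $\ker dF^*(b)$. Differentiating $u(b)=o_B+t\xi$ shows that $u'(\tau_i)$ is $t$ times the $i$-th basis vector. Moreover,
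\[
 |u_k(\tau_i)|=|\partial_it|\leq|t|,\qquad|w(\tau_i)|=|\partial_i(w(b)-w_B)|<|t| .
\]
So the $\tau_i$ form a basis of $\ker dF^*(b)$, and every nonzero $\tau$ in this space satisfies
\begin{equation}\label{eq:tangent}
 |u_k(\tau)|\leq|u'(\tau)|,\qquad|w(\tau)|<|u'(\tau)| .
\end{equation}
In particular, $\det d(F^*,u')\neq0$ at $b$. Hence $Z'_B$ and $Z''_B$ are finite, and the multiplicities in \eqref{eq:local} are all equal to one.

\smallskip\noindent\textbf{Step 5: chords between the obstructions.}
Let $Z'=\bigcup Z'_B$ and $Z''=\bigcup Z''_B$. Put $w'=w+\eta u_k$, where $|\eta|<1$ is close to $1$. By avoiding finitely many values of $|\eta|$, we ensure that
\[
 |w'(b)-w'(b^*)|=\max\bigl\{|w(b)-w(b^*)|,\ |\eta|\,|u_k(b)-u_k(b^*)|\bigr\}
\]
for all $b,b^*\in Z'\cup Z''$. By \eqref{eq:tangent}, condition (i) holds for $F^*$, $u'$ and $w'$.

To check (ii), let $b$ and $b^*$ come from balls $B$ and $B^*$. Then $|u'(b)-u'(b^*)|\leq|o_B-o_{B^*}|$, which is zero if $B=B^*$. Up to symmetry, two other cases remain.
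\begin{itemize}
\item If $B^*\subsetneq B$, then $|u_k(b)-u_k(b^*)|=\rho_B>|o_B-o_{B^*}|$. This gives (ii), since $|\eta|$ is close to $1$.
\item If $B\cap B^*=\emptyset$, take $a\in Z_B$ and $a^*\in Z_{B^*}$. By (ii) for $Z$, their images in $\Omega^{k+1}$ are at distance $\delta=|w(a)-w(a^*)|$, and $\delta\geq\max(\rho_B,\rho_{B^*})$. Hence $|w(b)-w(b^*)|=\delta\geq|o_B-o_{B^*}|$.
\end{itemize}
In both cases $b\neq b^*$, so the unions defining $Z'$ and $Z''$ are disjoint. By \eqref{eq:local} and induction on $k$,
\[
 \#Z\leq\Pi+2\,\#Z'+\#Z''\leq\Pi+3c_{k-1}(2E)^{k-1}E\,\Pi\leq2^{k+1}c_{k-1}E^k\,\Pi=c_kE^k\,\Pi.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $F$, $E$ and $\Pi$ be as in Proposition \ref{pro:count}, with $F$ now defined over $K$. Let $p$ be a Puiseux vector such that $F(p)=0$ and $dF(p)$ has maximal rank. The space $\ker dF(p)$ has a basis with entries in $\C[[x^{1/N}]]$ whose constant terms are independent. These constant terms span a subspace $T_0\subset\C^m$ of dimension $k$.

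\begin{definition}
The characteristic exponent $\mu_j$ of $p$ is \emph{resonant} if $v_j\in T_0$.
\end{definition}

\begin{corollary}\label{cor:resonant}
The product of the factors $r_j$ of the non-resonant characteristic exponents of $p$ is at most $c_kE^k\,\Pi$.
\end{corollary}

\begin{proof}
Choose $u$ and $w$ with complex coefficients, such that $u$ is an isomorphism on $T_0$, while $w$ vanishes on $T_0$ but on no non-resonant $v_j$. Conjugation does not change constant terms, so condition (i) holds at every conjugate of $p$.

For each non-resonant index $j$, choose $r_j$ representatives of $G_{j-1}/G_j$. Let $Z$ consist of the points $p^\zeta$, where $\zeta$ is a product of one representative for each such $j$. If two choices first differ at the index $j$, the quotient of the products lies in $G_{j-1}\setminus G_j$. By \eqref{eq:conj}, the corresponding points $a,b$ are distinct, and the leading coefficient of $a-b$ is a multiple of $v_j$. Hence $|w(a-b)|=|a-b|\geq|u(a-b)|$, and Proposition \ref{pro:count} applies.
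\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:A}]
Let $p$ be the jet of $s$. If $dP(p)=0$, replace $P$ by a nonzero first partial derivative, and repeat if necessary. The degrees do not increase, so we may assume $P(p)=0$ and $dP(p)\neq0$. Now $T_0$ is a hyperplane in $\C^{n+1}$, and by Lemma \ref{lem:jet} at most $n$ exponents are resonant. Apply Corollary \ref{cor:resonant} with $k=n$, first with all $D_i=d$ and $e_1=1$, and then with $D_i=d_i$ and $e_1=n+1$. This proves Theorem \ref{thm:B}. Corollary \ref{cor:A} follows from $\Lambda_n(s)\geq2^{g-n}$ and Example \ref{ex:count}.
\end{proof}

\begin{remark}
When $dP(p)\neq0$, the resonant exponents are the characteristic exponents that solve the indicial equation of the linearization of $P$ along $s$. If there are none, the proof bounds the whole ramification index of $s$.
\end{remark}

\section{Vector fields and height}

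Let $X$ and $\Gamma$ be as in Theorem \ref{thm:C}. In general linear coordinates $(x,y_1,\dots,y_n)$, the branch is given by a Puiseux vector $y=s(x)$ with $\ord s\geq1$, whose first component $s_1$ has the same characteristic exponents as $s$. Write $X=A\,\partial_x+\sum B_i\,\partial_{y_i}$. Invariance means that $B_i(x,s)=A(x,s)\,s_i'$ for all $i$. Hence $\ell=\ord A(x,s)$ is finite and positive, and
\begin{equation}\label{eq:ideal}
 \ord f(x,s^\zeta)\geq\ell\qquad\text{for all }f\in I\text{ and }\zeta\in G_0 .
\end{equation}
The derivatives of $s_1$ are meromorphic functions of $(x,s)$. We shall replace them by rational functions of small degree without changing the characteristic directions.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By induction, $(X/A)^i(y_1)$ is a power series divided by $A^{2i-1}$. Put $V=A^{2n}$ and $Q_i=x^iV\,(X/A)^i(y_1)\in\C[[x,y]]$ for $1\leq i\leq n$. Then
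\[
 p=\Bigl(s,\frac{Q_1}{V}(x,s),\dots,\frac{Q_n}{V}(x,s)\Bigr)=\bigl(s,\,xs_1',\,\dots,\,x^ns_1^{(n)}\bigr)
\]
has the same characteristic factors as $\Gamma$. By Lemma \ref{lem:jet} applied to $s_1$, any $n+1$ of its characteristic directions are independent.

Assume that $H=H(X)$ is finite, and put $M=8n+1$ and $D=MH$. Then $\m^D\subset I^M+(x)$. By iteration and completeness, every power series is congruent modulo $I^M$ to an element of $\C[[x]][y]$ of degree less than $D$. Let $\widetilde Q_i$ and $\widetilde V$ be such representatives of $Q_i$ and $V$. Then
\[
 \frac{Q_i}{V}-\frac{\widetilde Q_i}{\widetilde V}=\frac{U_i}{W},\qquad\text{with }U_i\in I^M\text{ and }W=V\widetilde V .
\]
By \eqref{eq:ideal}, at every conjugate of $s$ the order of $W$ is $4n\ell$ and the order of $U_i$ is at least $M\ell$.

Let $\zeta\in G_{j-1}\setminus G_j$. When $s$ is replaced by $s^\zeta$, the value of any power series changes by a term of order at least $\mu_j$. By \eqref{eq:ideal}, the value of an element of $I^M$ changes by a term of order at least $\mu_j+(M-1)\ell$. Therefore the change in $U_i/W$ has order at least
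\[
 \mu_j+\min\{(M-1)\ell-4n\ell,\ M\ell-8n\ell\}>\mu_j .
\]
So the vector $\widetilde p$, defined like $p$ with $\widetilde Q_i/\widetilde V$ in place of $Q_i/V$, satisfies the same relations \eqref{eq:conj}. It has the same characteristic factors and directions as $p$.

The point $\widetilde p$ is a zero of the $n$ polynomials $F_i=\widetilde V(x,y)\,z_i-\widetilde Q_i(x,y)$ in the $2n$ variables $(y,z)$. Their differentials are independent there, since $\widetilde V(x,s)\neq0$. The space $T_0$ has dimension $n$, so at most $n$ exponents are resonant. Give the $y_i$ weight $1/D$ and the $z_i$ weight $1$, and take all $e_i=2$. Corollary \ref{cor:resonant} yields
\[
 \Lambda_n(\Gamma)\leq c_n(2n)^n2^nD^n\leq c_n(36n^2H)^n .
\]
If $X$ is polynomial of degree $d$, then $V$ and the $Q_i$ already have degree at most $2nd$ in $y$. The last paragraph then applies to $p$ itself, with $D=2nd$.
\end{proof}

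\begin{remark}
The proof uses only \eqref{eq:ideal} and the inclusion $\m^H\subset I+(x)$. It applies equally to the ideal $\m^{\lceil\ell\rceil}$. Thus $H(X)$ can be replaced by $\lceil\ell\rceil$, where $\ell$ is the vanishing order of the coefficients of $X$ on $\Gamma$ divided by the multiplicity of $\Gamma$. This number is finite whatever the dimension of the singular set.
\end{remark}

We end with two examples that show the sharpness of Theorem \ref{thm:C}.

\begin{example}
Let $f(x,y)=0$ be any singular plane branch. The vector field $f_y\partial_x-f_x\partial_y+z\partial_z$ has an isolated singularity of multiplicity one and leaves $\{f=z=0\}$ invariant. So the multiplicity of $X$ gives no bound in dimension three or more.
\end{example}

\begin{example}
Let $d=2^a$ with $a\geq1$, and put
\[
 \varphi(t)=\sum_{j=1}^at^{1-2^{-j}},\qquad t_i=x^{1/d^i},\qquad s_i=x^i\varphi(t_{i-1})\quad(1\leq i\leq n).
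\]
The branch $\Gamma$ given by $y=s(x)$ has $na$ characteristic factors, all equal to $2$. Hence $\Lambda_n(\Gamma)=(d/2)^n$.

The minimal polynomial of $\varphi$ over $\C[[t]]$ has degree $d$, and its derivative at $\varphi$ has order less than $d$. This derivative lies in the conductor, so $t^d\,\C[[t^{1/d}]]\subset\sum_{j<d}\C[[t]]\varphi^j$. It follows that $x^{(i+1)d}\,\C[[t_i]]\subset\C[[t_{i-1}]][s_i]$. Thus $x^c\,\C[[t_n]]\subset\C[[x]][s]$ for $c=dn(n+3)/2$.

We can therefore choose $b_i\in\C[[x,y]]$ with $b_i(x,s)=x^cs_i'-x^{-c}s_i^{2c}$. The vector field
\[
 X=x^{2c}\partial_x+\sum_{i=1}^n\bigl(y_i^{2c}+x^cb_i\bigr)\partial_{y_i}
\]
leaves $\Gamma$ invariant, and its ideal contains $x^{2c}$ and every $y_i^{4c}$. The singularity is isolated, and $H(X)\leq(4n+2)c=O_n(d)$. So the exponent $n$ in Theorem \ref{thm:C} and the coefficient $n$ of the logarithm in Corollary \ref{cor:B} cannot be lowered.
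\end{example}

\begin{thebibliography}{99}

\bibitem{Ber} D. N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{Bos} S. Bosch, \emph{Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider R\"aume}, Math. Ann. 229 (1977), 25--45.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. 20 (1984), 143--174.

\bibitem{CF} J. Cano and P. Fortuny Ayuso, \emph{The rational rank of the support of generalized power series solutions of differential and $q$-difference equations}, arXiv:2406.06115.

\bibitem{CFR1} J. Cano, P. Fortuny Ayuso and J. Rib\'on, \emph{The local Poincar\'e problem for irreducible branches}, arXiv:2007.04757.

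\bibitem{CFR2} J. Cano Torres, P. Fortuny Ayuso and J. Rib\'on, \emph{Complexity of Puiseux solutions of differential and $q$-difference equations of order and degree one}, Publ. Mat. 68 (2024), 331--358.

\bibitem{Car} M. M. Carnicer, \emph{The Poincar\'e problem in the nondicritical case}, Ann. of Math. 140 (1994), 289--294.

\bibitem{Fal} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991), 549--576.

\bibitem{For} P. Fortuny Ayuso, \emph{On the number of Puiseux exponents of an invariant branch of a vector field}, arXiv:1709.09411.

\bibitem{FR} P. Fortuny Ayuso and J. Rib\'on, \emph{The Poincar\'e problem for reducible curves}, arXiv:2310.13131.

\bibitem{GS} D. Yu. Grigoriev and M. F. Singer, \emph{Solving ordinary differential equations in terms of series with real exponents}, Trans. Amer. Math. Soc. 327 (1991), 329--351.

\bibitem{Hal} I. Halupczok, \emph{Non-Archimedean Whitney stratifications}, arXiv:1109.5886.

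\bibitem{vdH} J. van der Hoeven, \emph{Transseries and Real Differential Algebra}, Lecture Notes in Math. 1888, Springer, 2006.

\bibitem{Kle} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Mos} T. Mostowski, \emph{Lipschitz equisingularity}, Dissertationes Math. 243 (1985).

\bibitem{Yom} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

\end{thebibliography}

\end{document}
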